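\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Man}{\mathfrak{Man}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dc}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rd}{\mathcal{D}}
\newcommand{\Kr}{\mathcal{K}_{\diamond}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Al}{\mathscr{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Rv}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\SHL}{\mathfrak{S}_{\mathrm{HL}}}
\newcommand{\SpH}{\mathfrak{S}_{\mathrm{pH}}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\title{A short proof of punctured Haag duality\\
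for locally covariant theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ruzzi's theorem that, in a locally covariant
quantum field theory, Haag duality and local definiteness together imply
punctured Haag duality. The difficulty is geometric: a compact piece of a
Cauchy surface has to be extended to a spacelike Cauchy surface of another
spacetime. Existing proofs deform or smooth a nonsmooth Cauchy surface. We
obtain the required surface directly, as the zero set of a function built
from a cutoff and a finite sum. Apart from textbook causality theory, the
only geometric input is the existence of Cauchy temporal functions.
\end{abstract}

\section{Introduction}

The theory of superselection sectors on a globally hyperbolic spacetime
\cite{GLRV} meets obstacles when the Cauchy surfaces are compact. To deal
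with them, Roberts \cite{Rob} assumed that Haag duality survives the removal
of all points causally related to a given one. Ruzzi \cite{Ruz} named this
property \emph{punctured Haag duality} and proved that, for the locally
covariant theories of Brunetti, Fredenhagen and Verch \cite{BFV}, it follows
from Haag duality and local definiteness. Our purpose is to give a simpler
proof of this result (Theorem~\ref{main} and Corollary~\ref{equiv}).

A locally covariant theory provides each globally hyperbolic spacetime $\M$
with a $\mathrm{C}^*$-algebra $\Al(\M)$ and with a net of subalgebras
$\A(\dc)$ indexed by regions of $\M$. Given a state $\omega$ with GNS
representation $\pi$, write $\Rv(\dc)=\pi(\A(\dc))''$. Punctured Haag duality
is the requirement that
\begin{equation}\label{pH}
\Rv(\rd_1)=\bigcap\{\Rv(\rd)' \mid \rd\in\Kr(\M),\
\rd\perp(\rd_1\cup\{p\})\}
\end{equation}
for all $p\in\M$ and all $\rd_1\in\Kr(\M)$ with $\rd_1\perp\{p\}$. Here
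$\Kr(\M)$ is the family of regular diamonds and $\perp$ denotes causal
disjointness.

Ruzzi's idea, which we keep, is to apply Haag duality to the spacetime
$\M_p=\M\setminus\J(p)$. The obstacle is that a diamond must be based on a
smooth Cauchy surface, and the two spacetimes have different Cauchy surfaces.
In \cite{Ruz} diamonds of one spacetime are approximated by diamonds of the
other through a deformation of Cauchy surfaces, and \eqref{pH} is recovered
by outer regularity. Bernal and S\'anchez \cite[Theorem~1.1]{BS2} later proved
that a compact acausal spacelike submanifold with boundary extends to a
spacelike Cauchy surface, and pointed out that this simplifies Ruzzi's
argument. Brunetti and Ruzzi \cite{BR} used their theorem to transport
diamonds along embeddings.

This shorter route moves the work into the extension theorem. The proof in
\cite{BS2} constructs a topological Cauchy surface, confines it between two
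slices, and smooths it by means of the Lorentzian distance from a bent
auxiliary hypersurface and a locally finite sum of local functions. A second
proof, by Bernard and Suhr \cite[Proposition~3.5]{BeS}, widens the light
cones, controls acausality by a limit curve argument, and regularizes a
Lipschitz graph.

The proof given here needs none of these steps and quotes neither result.
Let $K$ be the compact piece of hypersurface, $s$ a normal coordinate near
$K$, $\chi$ a cutoff equal to $1$ near $K$, and $t$ a Cauchy temporal
function. The function $t+\chi(s-t)$ vanishes on $K$, and it is temporal
except on a compact set disjoint from $K$. That defect is removed by adding a
large multiple of a function $u$ which vanishes on $K$ and does not decrease
towards the future. The Cauchy surface is then
\[
\{\,t+\chi(s-t)+\lambda u=0\,\}.
\]
The function $u$ is a finite sum of truncated temporal functions of future or
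past sets. Such truncations appear in \cite[Section~5]{BS2} and
\cite[Lemma~2.3]{BeS}, and large multiples of them are used in
\cite[Proposition~2.4]{BeS}, in each case starting from a given Cauchy
surface. Our contribution is the observation that, applied to $t+\chi(s-t)$,
they produce the Cauchy surface itself. The complete argument is in
Appendix~\ref{app}.

It follows that the regular diamonds of $\M_p$ are exactly those of $\M$
which are causally disjoint from $p$ (Proposition~\ref{diamonds}), so that
\eqref{pH} \emph{is} Haag duality on $\M_p$. The remaining algebraic steps are
short. They are due to Ruzzi, and we prove them again for completeness.

\section{Preliminaries on causal structure}\label{prelim}

Unless another source is given, the facts in this section are from
\cite[Chapter~14]{One}.

\medskip\noindent\textbf{Spacetimes.}
A spacetime is a connected, oriented and time-oriented smooth Lorentzian
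4-manifold, of signature $(-,+,+,+)$. Causal curves are piecewise smooth, and
are called \emph{endless} if they have no endpoint in either direction. We
use the customary notation $\I^\pm$, $\J^\pm$ and $\J=\J^+\cup\J^-$. The
domain of dependence $\D(S)$ consists of the points $x$ such that every
endless causal curve through $x$ meets $S$. We write $S\perp V$ if
$\overline S\cap\J(\overline V)=\emptyset$. A set is \emph{acausal} if no
causal curve joins two of its points, and \emph{causally convex} if it
contains every causal curve joining two of its points. Hypersurfaces are
smooth and embedded.

\medskip\noindent\textbf{Global hyperbolicity.}
Let $\M$ be globally hyperbolic. If $K\subset\M$ is compact, then
$\J^\pm(K)$ are closed. An open, connected, causally convex subset of $\M$ is
again a globally hyperbolic spacetime, and its causal relation is the
restriction of that of $\M$. A spacelike Cauchy surface $\C$ is connected and
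acausal, and every endless causal curve meets it. If $G$ is open in $\C$,
then $\D(G)$ is open and causally convex, and contains $G$.

\medskip\noindent\textbf{Temporal functions.}
A smooth function $f$ is \emph{temporal at $x$} if $df_x(v)>0$ for every
future-directed causal vector $v$ at $x$. Equivalently, its gradient at $x$
is timelike and past-directed; this is an open condition on $df_x$. We call
$f$ \emph{monotone} if $df(v)\geq0$ for all future-directed causal vectors.
Adding a monotone function preserves temporality at each point.

A \emph{Cauchy temporal function} is temporal everywhere and tends to
$+\infty$ at the future end, and to $-\infty$ at the past end, of every
endless causal curve. Its level sets are spacelike Cauchy surfaces. We use
the smooth splitting theorem in the following form
\cite[Theorem~1.1]{BS1}:
\begin{quote}
\emph{Every globally hyperbolic spacetime has a Cauchy temporal function.}
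\end{quote}
This is the foliation by spacelike Cauchy surfaces that is also taken as a
starting point in \cite{Ruz,BS2}.

\medskip\noindent\textbf{The category $\Man$.}
Its objects are the globally hyperbolic spacetimes. Its arrows are the
isometric embeddings that have causally convex image and preserve orientation
and time orientation \cite{BFV}.

\section{Regular diamonds and causal excisions}

We recall the regions that index the net, and then determine the regular
diamonds of $\M_p$.

\subsection{The index sets}

For $\M\in\Man$, let $\K(\M)$ be the family of nonempty, open, connected,
relatively compact, causally convex subsets of $\M$. A \emph{base} in $\M$ is
a nonempty open subset $G$ of some spacelike Cauchy surface $\C$ such that:
\begin{itemize}
\item[(i)] $\overline G$ is compact, differs from $\C$, and is contractible
to a point of $G$;
\item[(ii)] the boundary of $G$ in $\C$ is a two-sided, locally flat
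$C^0$-submanifold with finitely many components, each of which is smoothly
embedded near some point.
\end{itemize}
A \emph{regular diamond} is a set $\D(G)\in\K(\M)$ with $G$ a base
\cite{GLRV,Ruz}. The regular diamonds form a basis $\Kr(\M)$ of the topology.

Conditions (i) and (ii) involve only an arbitrarily small neighbourhood of
$\overline G$ in $\C$. (Since $\C$ is connected, $\overline G\neq\C$ just
says that $\overline G$ is not open in $\C$.) The only global requirement on
a base is therefore that such a neighbourhood lie in a spacelike Cauchy
surface. The next statement, proved in Appendix~\ref{app}, takes care of it.

\begin{prop}\label{ext}
Let $\M\in\Man$ and let $K$ be a compact subset of a spacelike hypersurface
$S\subset\M$. If $K$ is acausal in $\M$, then $K$ is contained in a spacelike
Cauchy surface of $\M$.
\end{prop}

\subsection{The diamonds of a causal excision}

The \emph{causal excision} of $p\in\M$ is the open set
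$\M_p=\M\setminus\J(p)$. It is causally convex, by transitivity of the causal
relation. It is also connected. Indeed, let $\C$ be the level set through $p$
of a Cauchy temporal function. A timelike segment from a point of $\M_p$ to
$\C$ stays in $\M_p$, and $\C\cap\M_p=\C\setminus\{p\}$ is connected. Thus
$\M_p\in\Man$, and the inclusion $\iota_p:\M_p\to\M$ is an arrow of $\Man$.

\begin{prop}\label{diamonds}
Let $\M\in\Man$.
\begin{itemize}
\item[a)] For every $p\in\M$,
\[
\Kr(\M_p)=\{\rd\in\Kr(\M)\mid\rd\perp\{p\}\}.
\]
Two such diamonds are causally disjoint in $\M_p$ if and only if they are
causally disjoint in $\M$.
\item[b)] Every regular diamond of $\M$ is causally disjoint from some point.
\end{itemize}
\end{prop}

\begin{proof}
Let $G$ be a base in one of the spacetimes $\M$, $\M_p$, lying on a Cauchy
surface $\C$ of that spacetime, and suppose that $\overline G\subset\M_p$.
We write $\D$ and $\D_p$ for domains of dependence in $\M$ and in $\M_p$.

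\emph{The set $G$ is a base in both spacetimes.} Take a compact neighbourhood
$K$ of $\overline G$ in $\C\cap\M_p$. It is acausal in both spacetimes, so
Proposition~\ref{ext} places it in a spacelike Cauchy surface $\C'$ of the
other one. The interior of $K$ in $\C$ is a 3-dimensional submanifold of
$\C'$, hence is open in $\C'$. So (i) and (ii) hold in $\C'$ as well.

\emph{The closure of $\D(G)$ lies in $\M_p$.} The closed set
$\J(\overline G)$ does not contain $p$, so we can choose $p_\pm\in\I^\pm(p)$
outside it. Each point of the open set $\I^+(p_-)\cup\I^-(p_+)$ lies on an
endless causal curve through $p_-$ or $p_+$, and such a curve misses $G$.
This open set therefore misses $\D(G)$, and it contains $\J(p)$.

\emph{We have $\D_p(G)=\D(G)$.} An endless causal curve of $\M$ through
$x\in\M_p$ contains an endless causal curve of $\M_p$ through $x$, whence
$\D_p(G)\subseteq\D(G)$. Conversely, let $x\in\D(G)\subset\M_p$, and let
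$\C_p\supset G$ be a spacelike Cauchy surface of $\M_p$. Any endless causal
curve of $\M_p$ through $x$ meets $\C_p$ at a point $y$. Some endless causal
curve of $\M$ contains both $x$ and $y$. It meets $G$, and it can do so only
at $y$, because $\C_p$ is acausal in $\M$. Hence $y\in G$, and $x\in\D_p(G)$.

The assumption $\overline G\subset\M_p$ holds for the base of any diamond on
either side of the equality in a). For these bases the two domains of
dependence agree, and so do their closures in $\M$ and in $\M_p$. This proves
a). For b), take $p\in\C\setminus\overline G$, where $G\subset\C$ is the base
of the given diamond. Acausality of $\C$ gives $\overline G\subset\M_p$, and
the second step gives $\D(G)\perp\{p\}$.
\end{proof}

\section{Punctured Haag duality}

After fixing the axioms, we consider first the implications that hold on a
single spacetime and then the one that needs local covariance.

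\subsection{Locally covariant theories}

A \emph{locally covariant quantum field theory} \cite{BFV} is a covariant
functor $\Al$ from $\Man$ to the category of unital $\mathrm{C}^*$-algebras
and injective unital $*$-morphisms. We write $\alpha_\psi=\Al(\psi)$. We
assume that $\Al$ is causal: if two arrows into $\M$ have causally disjoint
images, then the corresponding subalgebras of $\Al(\M)$ commute.

A \emph{state space} $\St$ assigns to each $\M$ a set $\St(\M)$ of states of
$\Al(\M)$, closed under finite convex combinations and under the operations
$\omega\mapsto\omega(A^*\cdot A)/\omega(A^*A)$, in such a way that
\begin{equation}\label{pull}
\omega\in\St(\M),\quad \psi:\M_1\to\M
\quad\Longrightarrow\quad \omega\circ\alpha_\psi\in\St(\M_1).
\end{equation}

For $\dc\in\K(\M)$, let $\A(\dc)\subset\Al(\M)$ be the image of $\Al(\dc)$
under the morphism induced by the inclusion $\dc\to\M$. These algebras form
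an isotonous net, and $\A(\dc_1)$ commutes with $\A(\dc_2)$ when
$\dc_1\perp\dc_2$. If $\A_p$ denotes the net of $\M_p$, then functoriality
applied to $\dc\to\M_p\to\M$ gives
\begin{equation}\label{cov}
\alpha_{\iota_p}(\A_p(\dc))=\A(\dc),\qquad\dc\in\K(\M_p).
\end{equation}

\subsection{Duality on a fixed spacetime}

Let $\omega$ be a state of $\Al(\M)$ with GNS triple $(\Hil,\pi,\Omega)$.
Recall that $\Rv(\dc)=\pi(\A(\dc))''$, and put
\[
\mathcal Z_p=\bigcap\{\Rv(\rd)\mid p\in\rd\in\Kr(\M)\}.
\]
We say that $\omega$ is \emph{locally definite} if
$\mathcal Z_p=\mathbb C1$ for every $p$. It satisfies \emph{Haag duality} if
\[
\Rv(\rd_1)=\bigcap\{\Rv(\rd)'\mid\rd\in\Kr(\M),\ \rd\perp\rd_1\},
\qquad\rd_1\in\Kr(\M),
\]
and \emph{punctured Haag duality} if \eqref{pH} holds. We shall also consider
the condition
\begin{equation}\label{gen}
\pi(\Al(\M))\subseteq\Bigl(\,\bigcup\{\Rv(\dc)\mid\dc\in\K(\M),\
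\M\setminus\J(\overline\dc)\neq\emptyset\}\Bigr)''.
\end{equation}

The following is the elementary direction of the equivalence. It is not used
in the proof of Theorem~\ref{main}.

\begin{prop}\label{easy}
Punctured Haag duality implies Haag duality. For a pure state satisfying
\eqref{gen}, it also implies local definiteness.
\end{prop}

\begin{proof}
Given $\rd_1$, choose a point $p$ causally disjoint from it, using
Proposition~\ref{diamonds}\,b). The intersection in Haag duality contains
$\Rv(\rd_1)$ by causality, and is contained in the intersection in
\eqref{pH}. This proves the first assertion.

If $\dc\in\K(\M)$ and $\dc\perp\{p\}$, then small diamonds around $p$ are
causally disjoint from $\dc$, so
\[
\mathcal Z_p\subseteq\Rv(\dc)'.\tag{$*$}
\]
By $(*)$ and \eqref{pH}, $\mathcal Z_p\subseteq\Rv(\rd_1)$ whenever
$\rd_1\perp\{p\}$. Letting $\rd_1$ shrink to $q\in\M_p$ gives
$\mathcal Z_p\subseteq\mathcal Z_q$, and by symmetry
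$\mathcal Z_p=\mathcal Z_q$. Thus $q\mapsto\mathcal Z_q$ is constant on each
of the open sets $\M_p$. These cover the connected space $\M$, so
$\mathcal Z_q$ does not depend on $q$. By $(*)$ and \eqref{gen} it commutes
with $\pi(\Al(\M))$, and purity gives $\mathcal Z_q=\mathbb C1$.
\end{proof}

\subsection{Duality in a locally covariant theory}

As in \cite{Ruz}, we consider two classes of state spaces $\St$ of $\Al$:
\begin{itemize}
\item $\St\in\SHL(\Al)$ if, for every $\M$, each pure state in $\St(\M)$ is
locally definite and satisfies Haag duality;
\item $\St\in\SpH(\Al)$ if, for every $\M$, each pure state in $\St(\M)$
satisfies punctured Haag duality and \eqref{gen}.
\end{itemize}

\begin{lemma}\label{irr}
If $\omega$ is locally definite and satisfies Haag duality, then, for every
$p\in\M$,
\[
\bigcap\{\Rv(\rd)'\mid\rd\in\Kr(\M),\ \rd\perp\{p\}\}=\mathbb C1 .
\]
\end{lemma}

\begin{proof}
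Let $T$ lie in this intersection, and let $\rd_1$ be a regular diamond
containing $p$. Since $\rd\perp\rd_1$ implies $\rd\perp\{p\}$, Haag duality
gives $T\in\Rv(\rd_1)$. Hence $T\in\mathcal Z_p=\mathbb C1$.
\end{proof}

\begin{teo}\label{main}
Let $\St\in\SHL(\Al)$ and $\M\in\Man$. Every pure state $\omega\in\St(\M)$
satisfies punctured Haag duality.
\end{teo}

\begin{proof}
Fix $p\in\M$ and put $\pi_p=\pi\circ\alpha_{\iota_p}$. By
Proposition~\ref{diamonds}\,a) and \eqref{cov}, the regular diamonds of
$\M_p$ are the diamonds $\rd\in\Kr(\M)$ with $\rd\perp\{p\}$, and for these
\[
\pi_p(\A_p(\rd))''=\Rv(\rd).
\]
Lemma~\ref{irr} shows that $\pi_p$ is irreducible. In particular $\Omega$ is
cyclic for $\pi_p$, so $(\Hil,\pi_p,\Omega)$ is a GNS triple of
$\omega_p=\omega\circ\alpha_{\iota_p}$, and $\omega_p$ is pure. By
\eqref{pull} it belongs to $\St(\M_p)$, and therefore satisfies Haag duality:
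\[
\Rv(\rd_1)=\bigcap\{\Rv(\rd)'\mid\rd\in\Kr(\M_p),\
\rd\perp\rd_1\text{ in }\M_p\},\qquad\rd_1\in\Kr(\M_p).
\]
By Proposition~\ref{diamonds}\,a), this is \eqref{pH}.
\end{proof}

\begin{cor}\label{equiv}
$\SHL(\Al)=\SpH(\Al)$.
\end{cor}

\begin{proof}
Proposition~\ref{easy} gives $\SpH(\Al)\subseteq\SHL(\Al)$. The opposite
inclusion follows from Theorem~\ref{main} and from Lemma~\ref{irr}, by which
the right-hand side of \eqref{gen} contains all bounded operators on $\Hil$.
\end{proof}

These are Theorem~4.4 and Corollary~4.5 of \cite{Ruz}. Two differences in
wording call for an explanation.

\begin{oss}
In \cite[Theorem~4.4]{Ruz} purity is assumed at the start of the proof but is
omitted from the statement. It cannot be dropped. Haag duality forces
$\pi(\Al(\M))'\subseteq\Rv(\rd_1)\subseteq\pi(\Al(\M))''$, so the commutant
must be abelian. This fails for a proper mixture of two distinct vector
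states of one irreducible representation.
\end{oss}

\begin{oss}
In \cite{Ruz}, condition \eqref{gen} is printed with
$\M\setminus\overline\dc$ in place of $\M\setminus\J(\overline\dc)$. The
printed condition is weaker, so our proof of
$\SHL(\Al)\subseteq\SpH(\Al)$ covers it too. The elementary inclusion,
however, needs \eqref{gen}, as the following example shows.

Let $\Al(\M)=M_2(\mathbb C)$ if $\M$ has compact Cauchy surfaces, and let it
be the diagonal subalgebra $\Delta$ otherwise. Take inclusions as morphisms
and all states as state space. This is a causal functor, because an arrow of
$\Man$ maps a compact spacelike Cauchy surface onto a Cauchy surface (by
Proposition~\ref{ext} and connectedness). For a pure state, either
$\dim\Hil=1$, or $\Hil=\mathbb C^2$ and $\Rv(\rd)=\Delta=\Delta'$ for every
diamond. Punctured Haag duality holds in both cases. So does the printed
condition, since in the second case a time slab has algebra
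$M_2(\mathbb C)$. But in that case $\mathcal Z_p=\Delta$.
\end{oss}

\subsection{The Klein--Gordon field}

The application in \cite{Ruz} is unchanged. For the free Klein--Gordon field,
the states that are locally quasiequivalent to quasi-free Hadamard states
form a state space in $\SHL$, by results of Verch \cite{Ve}; see
\cite[Proposition~4.6]{Ruz}. Theorem~\ref{main} then gives punctured Haag
duality for its pure states.

\appendix
\section{Proof of Proposition \ref{ext}}\label{app}

\begin{lemma}\label{bump}
Let $K$ be a compact acausal subset of $\M\in\Man$, and let $x\notin K$.
There is a smooth monotone function on $\M$ that vanishes on $K$ and is
temporal at $x$.
\end{lemma}

\begin{proof}
Acausality gives $\J^+(K)\cap\J^-(K)=K$. Reversing the time orientation and
the sign of the function if necessary, we may assume that $x\notin\J^-(K)$.
As $\J^-(K)$ is closed, we can choose $y\in\I^-(x)$ outside it. Then
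$F=\I^+(y)$ contains $x$ and misses $K$. Being open, connected and causally
convex, $F$ has a Cauchy temporal function $\tau$, and we arrange that
$\tau(x)=1$. Let $h:\R\to\R$ be smooth and nondecreasing, with $h=0$ on
$(-\infty,0]$ and $h'(1)>0$. Put
\[
u=h\circ\tau\ \text{ on }F,\qquad u=0\ \text{ on }\M\setminus F.
\]
It suffices to show that $u$ vanishes near each $z\in\partial F$. We have
$\I^+(z)\subseteq F$ and $z\notin F$. So a future-directed timelike curve
starting at $z$ becomes, once $z$ is removed, a curve in $F$ without past
endpoint in $F$. It therefore contains a point $z'$ with $\tau(z')<0$. The
set $\I^-(z')$ is a neighbourhood of $z$, and $\tau<0$ on $\I^-(z')\cap F$.
Hence $u=0$ on $\I^-(z')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
Let $t$ be a Cauchy temporal function of $\M$. On a tubular neighbourhood $U$
of $S$, let $s$ be the parameter along the future-directed unit normal
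geodesics. Then $s$ vanishes on $S$ and is temporal at the points of $S$.
Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $K$, and set
\[
w=t+\chi\,(s-t).
\]
This function equals $s$ near $K$ and equals $t$ outside the support of
$\chi$. The closed set $B$ of points at which $w$ is not temporal is
therefore compact and disjoint from $K$.

Apply Lemma~\ref{bump} at each point of $B$. Each of the resulting functions
is temporal on a neighbourhood of its point, and finitely many of these
neighbourhoods cover $B$. The corresponding finite sum $u$ is monotone,
vanishes on $K$, and is temporal on $B$. Since $B$ is compact,
$u+\lambda^{-1}w$ is also temporal on $B$ for large $\lambda>0$. Fix such a
$\lambda$ and put
\[
f=w+\lambda u .
\]
Then $f$ is temporal on $B$. It is temporal outside $B$ as well, because $w$
is temporal there and $u$ is monotone. Moreover, $f$ is the sum of $t$, a
monotone function and a bounded function, so it tends to $\pm\infty$ at the
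two ends of every endless causal curve. Thus $f$ is a Cauchy temporal
function, and $f^{-1}(0)$ is a spacelike Cauchy surface containing $K$.
\end{proof}

\end{document}
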